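# Higher-Order Superposition without Fluid Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known complete superposition calculi for λ-terms contain the explosive rule FluidSup, which guesses a rewriting context inside an applied variable. It has been conjectured that this rule becomes unnecessary if Huet's imitation and projection steps are made inference rules. We show that the calculus proposed for this purpose is incomplete under subsumption and tautology deletion, whatever the term order and selection function. We then give a calculus with delayed unification that is sound and complete for Henkin semantics. It has ordering restrictions, selection and a redundancy criterion. It has no fluid rule, no extensionality axiom and no enumeration of flex–flex unifiers.

## 1. Introduction

### Previous results

The λ-superposition calculus of Bentkamp et al. [5, 6] is complete for higher-order logic. Bentkamp, Blanchette, Hetzenberger and Waldmann [4] single out its three most problematic features: the enumeration of flex–flex unifiers, the extensionality axiom, and FluidSup. Their optimistic λ-superposition addresses the first two but keeps FluidSup. Combinatory superposition [7] has the analogous rule SubVarSup. Extensional paramodulation [18] is unordered and has a rule that guesses bindings for flex–flex pairs.

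Bhayat, Schoisswohl and Rawson [8] proved that first-order superposition stays complete when unification steps become inferences. They proposed this as the route to a complete higher-order calculus without FluidSup and without flex–flex unification. Bhayat and Suda [9] built Vampire's higher-order mode on the proposal. They left open the completeness of their calculus "(or a variant thereof)".

### New results

**Theorem 1.** There is an unsatisfiable set of ten clauses on which every inference by the core rules of [9] yields a tautology or a clause subsumed by one of the ten. This holds for every unification depth, every selection function, and every term order that has the subterm and compatibility properties for first-order contexts.

**Theorem 2.** A countable set of simply typed higher-order clauses has no Henkin model if and only if every fair derivation from it in the calculus of Section 4 contains the empty clause.

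The calculus has the following properties.

1. It never superposes below a variable, applied or not, or below a λ. It has no fluid rule and adds no axiom.
2. Its only substitutions are first-order most general unifiers and Huet's bindings for flex–rigid literals.
3. A flex–flex pair is not worked on unless a copy of that pair has acquired a rigid side.
4. Given premises have finitely many conclusions, up to fresh names and labels. The only exception is the choice of a type in the two rules for logical constants, which play the role of primitive substitution.
5. It admits any ground-total first-order simplification order and any selection function. On first-order input it is standard superposition with standard redundancy.

To my knowledge this is the first complete superposition calculus for λ-terms without a fluid rule.

The difficulty is that a postponed equation can be larger than the literal used in an inference. The usual model construction then becomes circular. We therefore choose a maximal admissible set of postponed equations first, without regard to truth. We build a model afterwards, and then prove that the set contains every postponed equation that the model needs.

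### Scope

Property 3 is weaker than never touching flex–flex pairs, as was hoped for in [8]. Theorem 1 shows that the direct way of doing so fails. The logic is monomorphic. Our redundancy criterion compares postponed equations syntactically, so it does not cover all higher-order simplifications of [4]. The calculus has not been implemented.

### Credit

Postponing constraints until a clause is otherwise empty is due to Huet [13], as are imitation and projection [14]. Reasoning under assumptions is in the spirit of AVATAR [19], our labels resemble Boyer's locks [10], and property 3 is inspired by Inst-Gen [12]. The rule Root is a form of lazy narrowing [17]. Skolem parameters follow [4, 15]. Lemma 6 adapts the model construction of basic superposition [2, 3, 16]. Section 6.4 uses the Takahashi–Prawitz method of possible values, in the form given by Brown and Smolka [11].

## 2. The logic

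Every type has the form $\tau_1\to\dots\to\tau_n\to\iota$ with $\iota$ a base type. We write $\bar\tau\to\iota$, and call the type *functional* if $n>0$. Terms over a countable signature are taken modulo βη and written in η-long β-normal form. An *input clause* is a finite disjunction of equations $s\approx t$ and disequations $s\not\approx t$. Its free variables are universally quantified.

A *Henkin model* consists of nonempty sets $D_\tau$ and an interpretation of the constants. Each $D_{\sigma\to\tau}$ is a set of functions from $D_\sigma$ to $D_\tau$, and every term must have a value under every valuation.

The signature may contain constants $\mathsf T,\mathsf F$ of a base type $o$ and *logical constants* $\mathsf{eq}_\tau:\tau\to\tau\to o$. A model must give $\mathsf{eq}_\tau\,a\,b$ the value of $\mathsf T$ if $a=b$, and that of $\mathsf F$ otherwise.

Without logical constants this is clausal higher-order logic. With all $\mathsf{eq}_\tau$ and the input clauses $\mathsf T\not\approx\mathsf F$ and $x\approx\mathsf T\lor x\approx\mathsf F$, it is full extensional type theory, since equality defines the connectives and quantifiers [1].

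## 3. Proof of Theorem 1

The core rules of [9] are as follows. Sup, EqRes and EqFact use depth-bounded preunification. First-order steps (decomposition, clash, and binding an unapplied variable) are performed at once, and unsolved pairs become negative literals. Imitate and Project apply to flex–rigid negative literals. ArgCong applies to functional equations. FlexFlexSimp refutes clauses consisting of flex–flex literals. We allow inferences on every literal, eligible or not.

Take distinct base types $\alpha,\beta,\gamma$, with indices $i$ modulo 3. Take variables $x_i:\alpha\to\gamma$ and constants $d:\alpha$, $f_i:\alpha\to\beta$ and $k:\beta\to\gamma$. Let $h$ be a constant such that $t=h\,x_0\,x_1\,x_2\,d$ has type $\alpha$. Put

$$A_i=(f_i\,t\approx f_i\,d),\qquad B_i=(x_i\,t\approx x_i\,d),\qquad \sigma_i=\{x_i\mapsto\lambda z.\,k\,(f_i\,z)\},$$

and $\sigma=\sigma_0\sigma_1\sigma_2$. The ten clauses are

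$$
\begin{aligned}
(1_i)&\quad(\neg B_{i-1}\lor\neg B_i)\sigma_i, &
(2_i)&\quad(\neg B_{i+1}\lor A_i)\sigma_{i-1},\\
(3_i)&\quad\neg B_i\lor A_i, &
(4)&\quad(A_0\lor A_1\lor A_2)\sigma.
\end{aligned}
$$

**The set is unsatisfiable.** Consider the $\sigma$-instances. By congruence, $A_i\sigma$ implies $B_i\sigma$. If $B_{i+1}\sigma$ held, then $(2_i)$ would give $B_i\sigma$, contradicting $(1_{i+1})$. So all $B_i\sigma$ are false. Hence all $A_i\sigma$ are false, contradicting (4).

**No inference makes progress.** Imitate, Project, ArgCong and FlexFlexSimp do not apply. EqFact fails by a clash. EqRes returns its premise on a flex–flex literal, and fails by the clash of $h$ with $d$ on the other negative literals.

All positive literals have type $\beta$, and the order gives $f_i\,t\succ f_i\,d$. So Sup can only rewrite an instance of $f_i\,t$ to $f_i\,d$. In a positive literal this yields the tautological literal $f_i\,d\approx f_i\,d$. The only other possible place is the second literal of $(1_i)$. There are three possible side premises.

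- With $(2_i)$, the conclusion contains $(\neg B_{i+1}\lor\neg B_{i-1})\sigma_{i-1}\sigma_i$. It is subsumed by $(1_{i-1})$.
- With $(3_i)$, the conclusion contains $(1_i)$.
- With (4), the conclusion contains $(\neg B_{i-1}\lor A_{i-1})\sigma$. It is subsumed by $(3_{i-1})$. ∎

Each $B_i$ is rigid in one clause and flex–flex in another. The calculus below lets one copy of a postponed equation pass its head symbol to another.

## 4. The calculus

### 4.1 Values and expressions

A *symbol* is a constant of the signature or a Skolem symbol. Besides its type, a Skolem symbol has a list of *parameter* types. There are infinitely many Skolem symbols for each such choice. Constants have no parameters.

*Values* are many-sorted first-order terms whose sorts are the types. They have the following forms.

- A variable of any type.
- $f(\bar c;p_1,\dots,p_n)$, of type $\iota$. Here $f:\bar\tau\to\iota$ is a symbol, the values $\bar c$ are its parameters, and $p_k:\tau_k$.
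- A *code* $\mathsf I_f(\bar c;p_1,\dots,p_n)$ or $\mathsf P_i(p_1,\dots,p_n)$, of functional type $\bar\sigma\to\iota$. Here the type of $f$, respectively the type $\sigma_i$, is $\bar\tau\to\iota$, and $p_k:\bar\sigma\to\tau_k$.

Codes are first-order names for Huet's bindings. Every type has ground values. From now on, substitutions map variables to values, and unifiers are first-order and idempotent.

*Expressions* are λ-terms modulo βη whose free variables are functional and whose constants are the *atoms* $f_{\bar c}$ and $\langle p\rangle$. Here $p$ is a value of base type, and $\langle p\rangle$ is called a *quote*. Atoms may contain variables, but never λ-bound ones. An expression is *ground* if it has no free variables, inside or outside atoms.

Each value $p$ determines an expression $\hat p$. At base types, $\hat p=\langle p\rangle$. For a functional variable, $\hat y=y$. For codes,

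$$
\begin{aligned}
\widehat{\mathsf I_f(\bar c;\bar p)}&=\lambda\bar x.\,f_{\bar c}\,(\hat p_1\bar x)\cdots(\hat p_n\bar x),\\
\widehat{\mathsf P_i(\bar p)}&=\lambda\bar x.\,x_i\,(\hat p_1\bar x)\cdots(\hat p_n\bar x).
\end{aligned}
$$

A substitution $\sigma$ acts on an expression by acting inside the atoms and replacing every other free occurrence of a variable $y$ by $\widehat{y\sigma}$. Then $\hat p\sigma=\widehat{p\sigma}$ and $(e\sigma)\theta=e(\sigma\theta)$. By induction on normal forms, every quote-free ground expression of functional type is $\hat u$ for some ground code $u$.

A value is *rigid* unless it is a variable. An expression is *rigid* unless it is $\lambda\bar x.\,y\,\bar e$ or $\lambda\bar x.\,\langle y\rangle$ with $y$ a free variable; here $\bar x$ may be empty. At base types the rigid forms are $f(\bar c;\bar p)$, $f_{\bar c}\,\bar e$ and $\langle f(\bar c;\bar p)\rangle$. We call $f$ their *head*.

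The *green* positions of a base-type value are those reached from the root through base-type arguments only. Parameters and functional arguments are not entered. Rewriting always takes place at green positions. A *green variable* of a value or literal is one that occurs at a green position.

### 4.2 Clauses

A *pair* is either *loose*, written $e\leadsto p$, or *strict*, written $e\doteq p$. Here $e$ is an expression and $p$ a value of the same type. Strict pairs have base type. Both kinds denote equations. Informally, a strict pair must be solved without rewriting at the root. A pair is *flex–flex* if neither side is rigid.

Every pair carries a *label* in $\mathbb N$. A new pair may be given any label, and inferences preserve labels. If every new pair gets a new label, two pairs have the same label exactly when they are copies of one original. Property 3 refers to this choice.

A *clause* has the form $C\lor U\mid K$, where:

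- the *visible part* $C$ is a finite multiset of equations and disequations between base-type values;
- $U$ is a finite multiset of *unification literals* $e\not\doteq p$, with $p$ rigid and of base type;
- $K$ is a finite set of pairs.

The clause means that $K$ implies $C\lor U$. It is *plain* if $U$ is empty. A *goal* is a clause $\Box\mid K$, and the *empty clause* is $\Box\mid\emptyset$.

For a term $t$, let $t^*$ be the expression obtained by quoting its free base-type variables. An input clause is *translated* as follows.

1. Apply both sides of each functional equation to fresh variables, until they have base type.
2. Replace each functional disequation $s\not\approx t$ by the pairs $s^*\leadsto z$ and $t^*\leadsto z$, with $z$ fresh.
3. Replace each side $t$ of a remaining literal by a value $\lfloor t\rfloor$. For a variable, $\lfloor x\rfloor=x$. For a base-type term headed by a nonlogical constant, $\lfloor f\,t_1\cdots t_n\rfloor=f(\lfloor t_1\rfloor,\dots,\lfloor t_n\rfloor)$. Otherwise $\lfloor t\rfloor$ is a fresh variable $z$, and the pair $t^*\leadsto z$ is added.

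First-order clauses are unchanged.

### 4.3 First-order rules

Fix a well-founded total order $\succ$ on ground base-type values that is compatible with green contexts and has the subterm property for them. Extend it as usual. Compare $s\approx t$ as the multiset $\{s,t\}$, compare $s\not\approx t$ as $\{s,s,t,t\}$, and compare visible parts as multisets of literals.

Fix a selection of negative visible literals in each plain clause. For a ground substitution $\theta$, a literal is *eligible* if it is selected, or if nothing is selected and its $\theta$-instance is maximal. A positive literal is *strictly eligible* if its instance is moreover strictly maximal.

The following rules apply to plain clauses. The sign $\bowtie$ is $\approx$ or $\not\approx$.

$$\textbf{Sup}\quad\frac{D\lor l\approx r\mid K_1\qquad C\lor s[l']\bowtie t\mid K_2}{(D\lor C\lor s[r]\bowtie t\mid K_1\cup K_2)\,\mathrm{mgu}(l,l')}$$

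$$\textbf{EqRes}\quad\frac{C\lor s\not\approx t\mid K}{(C\mid K)\,\mathrm{mgu}(s,t)}
\qquad
\textbf{EqFact}\quad\frac{C\lor s'\approx t'\lor s\approx t\mid K}{(C\lor t\not\approx t'\lor s'\approx t'\mid K)\,\mathrm{mgu}(s,s')}$$

In Sup, $l'$ is a non-variable value at a green position. The rightmost premise is the *main* premise. Some ground instance $\theta$ of the unifier must satisfy these conditions:

- The last literal of the main premise is eligible. In Sup it is strictly eligible if positive.
- In Sup and EqFact, $s\theta\succ t\theta$.
- In Sup, $l\approx r$ is strictly eligible and $l\theta\succ r\theta$. We call these two the *side-premise conditions*.
- In Sup, the visible part of the side premise is smaller under $\theta$ than that of the main premise.

As usual, a prover may approximate the conditions by performing more inferences.

### 4.4 Unification rules

In each non-plain clause, choose one unification literal $e\not\doteq f(\bar c;\bar p)$. Only the following rules apply to such a clause. The variables $\bar z,\bar z'$ are fresh.

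- **Imitate.** If $e=y\,\bar e$, apply $\{y\mapsto\mathsf I_f(\bar z;\bar z')\}$.
- **Project.** If $e=y\,\bar e$, apply $\{y\mapsto\mathsf P_i(\bar z)\}$ for any $i$ of suitable type.
- **Decompose.** If $e=f_{\bar c'}\,\bar e$, delete the literal, add the pairs $e_k\leadsto p_k$, and apply $\mathrm{mgu}(\bar c,\bar c')$.
- **Bind.** If $e=\langle q\rangle$, delete the literal and apply $\mathrm{mgu}(q,f(\bar c;\bar p))$.

### 4.5 Goal rules

**Close.** From a goal whose pairs are all flex–flex, derive the empty clause.

The other goal rules act on a *focus* of a goal $\Box\mid K$. This is a nonempty set $S\subseteq K$ such that:

- its pairs have the same label, kind and type, and their right sides are unifiable;
- no pair of $K$ with a rigid side has a larger label.

If some pairs of $S$ have a rigid side, these are the *witnesses* for $S$. Otherwise a witness is any pair of the same label, kind and type that has a rigid side and occurs in some goal. That goal is then an additional premise. A symbol is *offered* if it is the head of a side of a witness. **Each rule below requires a witness.**

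Let $e_1,\dots,e_m$ be the left sides of $S$, and $p_1,\dots,p_m$ its right sides. Put $p=p_1$ and $K'=K\setminus S$. The unifier $\mathrm{mgu}(p_1,\dots,p_m)$ is applied to each conclusion.

**Expose** (base type). Let $f$ be offered, and let $q=f(\bar z;\bar z')$ with fresh variables. If $S$ is loose, derive

$$q\not\approx p\ \lor\ \bigvee_j e_j\not\doteq q\ \mid\ K'.$$

If $S$ is strict, omit the first literal and use $\mathrm{mgu}(q,p_1,\dots,p_m)$.

**Root** (loose, base type, each $e_j$ an applied variable). From a further premise $D\lor l\approx r\mid K_1$ satisfying the side-premise conditions in some ground instance, derive

$$D\lor r\not\approx p\ \mid\ K'\cup K_1\cup\{e_j\doteq l:1\le j\le m\}.$$

**Ext** (functional type $\bar\tau\to\iota$). Derive

$$\Box\ \mid\ K'\cup\{e_j\,\bar d_j\leadsto z_j,\ \ \hat p\,\bar d_j\leadsto z_j:1\le j\le m\}.$$

The $z_j$ are fresh variables. Each $\bar d_j$ is a list of atoms of types $\bar\tau$, built from fresh Skolem symbols with the variables of $S$ as parameters.

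The last two rules exist only for the constants $\mathsf{eq}_\tau$ in the signature. They require $S$ to be loose and of type $o$, and each $e_j$ to be an applied variable or an application of $\mathsf{eq}_\tau$. Let $z,z':\tau$ be fresh, and let $B\mid K_B$ be the translation of $z\approx z'$.

**True.** Derive $\ \mathsf T\not\approx p\lor\bigvee_j e_j\not\doteq\mathsf{eq}_\tau(z,z)\mid K'$.

**False.** Derive $\ \mathsf F\not\approx p\lor B\lor\bigvee_j e_j\not\doteq\mathsf{eq}_\tau(z,z')\mid K'\cup K_B$.

**Example.** A standard problem motivating FluidSup, also treated in [8], is

$$f\,a\approx c,\qquad h\,(y\,b)\,(y\,a)\not\approx h\,(g\,(f\,b))\,(g\,c).$$

Assume $f(a)\succ c$ and use a single label. Translation and EqRes give

$$\Box\mid y\,b\leadsto g(f(b)),\ y\,a\leadsto g(c).$$

Expose, Imitate, Decompose and EqRes bind $y$ to $\lambda x.\,g\,(y_1x)$ and turn the second pair into $y_1a\leadsto c$. Root and EqRes turn this into $y_1a\doteq f(a)$. Two more rounds solve that pair with $y_1=f$, by an imitation and a projection. The remaining pair $g\,(f\,b)\leadsto g(f(b))$ disappears by Expose, Decompose and EqRes.

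### 4.6 Redundancy and fairness

A *rewrite system* is a set $R$ of rules $l\to r$ between ground base-type values, with $l\succ r$, in which no left side is reducible by another rule. It is terminating and confluent. Write $v{\downarrow}$ for the normal form of $v$. A ground equation is true in $R$ if its sides have the same normal form.

Let $X=C\mid K$ be plain and $\theta$ ground. The instance $(X,\theta)$ is *reduced* if, for every literal $L$ of $C$ and every green variable $x$ of $L$, no rule $l\to r$ of $R$ with $(l\approx r)\prec L\theta$ applies to $x\theta$.

The instance is a *counterexample* if it is reduced and $C\theta$ is false in $R$. Its *support* is the set $K\theta$ of labelled pairs. Instances are compared first by their ground visible parts, and then by a fixed well-founded order $\sqsupset$ on clauses.

We use the following fact whenever a rule applies a substitution.

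> **(Inst)** If $(X,\sigma\theta)$ is a counterexample, so is $(X\sigma,\theta)$, with the same ground visible part and support.

Indeed, every green variable of $L\sigma$ is green in $x\sigma$ for some green variable $x$ of $L$.

A plain clause $X$ is *redundant in $N$* if the following holds for every $R$. For each counterexample $(X,\theta)$, some clause of $N$ has a smaller counterexample whose support is included in that of $(X,\theta)$.

A first-order inference with main premise $X$ and conclusion $Y$ is *redundant in $N$* if the following holds for every $R$ and every $\theta$ satisfying its conditions. If $(Y,\theta)$ is a counterexample, some clause of $N$ has a counterexample smaller than $(X,\theta)$ whose support is included in that of $(Y,\theta)$.

Call a plain clause *pure* if it has no pairs and no Skolem symbols.

**Proposition 3.** A clause $X=C\mid K$ is redundant in $N$ in each of the following cases.

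(a) *Standard redundancy.* Every ground instance of $C$ follows, by equational reasoning at green positions, from smaller ground instances of pure clauses of $N$. This includes tautologies.

(b) *Demodulation.* We have $C=C[l\sigma]$ at a green position, and $N$ contains a pure clause $l\approx r$ and the clause $C[r\sigma]\mid K$. The variables of $r$ occur in $l$. In all ground instances, $l\sigma\succ r\sigma$ and $C\succ(l\approx r)\sigma$.

(c) *Subsumption.* $N$ contains $Y=D\mid K_1$ with $D\sigma\subseteq C$ and $K_1\sigma\subseteq K$. Either $D$ is shorter than $C$, or $X\sqsupset Y$. Every green variable of $D$ that also occurs in $K_1$ or in a parameter is mapped by $\sigma$ to a variable.

*Proof.* Suppose an instance is false and satisfies the reducedness condition for the variables that occur in pairs or parameters. Normalize the values of all other base-type variables. These variables occur only at green positions, so the instance stays false. Its support is unchanged and no literal grows. The result is therefore a counterexample no larger than the original instance.

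Now let $(X,\theta)$ be a counterexample. In (a), apply this observation to one of the smaller instances that is false. In (c), apply it to $(Y,\sigma\theta)$. In (b), apply it to $(l\approx r)\sigma\theta$ if that equation is false. Otherwise $(C[r\sigma]\mid K,\theta)$ is a smaller counterexample, because the rewritten literal is smaller and has no new green variable. ∎

The same observation shows that inferences between pure clauses that are redundant in the standard sense are redundant in ours.

A *derivation* is a sequence $N_0,N_1,\dots$ in which $N_0$ is the translated input. A step may add finitely many clauses. These may be conclusions of rules or other consequences in the semantics of Section 5, such as results of eager preunification. A step may also delete plain clauses that are redundant in the resulting set.

A clause is *persistent* if it belongs to all $N_i$ from some point on. The derivation is *fair* if, for each inference from persistent premises, either its conclusion belongs to some $N_i$ for some choice of fresh names and labels, or it is a first-order inference redundant in some $N_i$. Fair derivations exist by dovetailing.

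## 5. Soundness

Extend a Henkin model by interpreting each Skolem symbol of type $\tau$ as an arbitrary set-theoretic map from parameter tuples to $D_\tau$. Interpret $f(\bar c;\bar p)$ by application, a quote $\langle p\rangle$ as $p$, and a code $u$ as $\hat u$. Atoms contain no λ-bound variables, so every expression has a value. No choice principle is needed inside the model.

The translation of a true input clause is true. The first-order rules and the unification rules plainly preserve truth.

For Expose, Root, True and False, a valuation falsifying the conclusion makes the corresponding instances of $K'$ and $S$ true. For Root this uses the truth of the side premise. It therefore falsifies an instance of the goal.

For Ext, interpret the fresh Skolem symbols so that $\bar d_j$ is an argument tuple on which $e_j$ and $\hat p$ differ, whenever there is one. The new pairs then imply the old ones.

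For Close, choose $a_\iota\in D_\iota$ for each base type. Give every variable of type $\bar\sigma\to\iota$ the constant value $a_\iota$. All flex–flex pairs become true, so the premise is false in every model.

Hence no derivation from satisfiable input contains the empty clause.

## 6. Completeness

Fix a fair derivation that does not contain the empty clause. We construct a Henkin model of the input.

### 6.1 Choosing the assumptions

Call a ground labelled pair *awake* if it is an instance of a pair that has a rigid side and occurs in a persistent goal. Otherwise call it *asleep*. Well-order the ground labelled pairs so that the sleeping ones come first, followed by the awake ones in order of their labels.

Define a set $H$ by recursion along this order. Put $P$ into $H$ unless there are a persistent goal $\Box\mid K$ and a ground $\theta$ with

$$P\in K\theta\subseteq\{P\}\cup\{Q\in H:Q<P\}.\tag{$*$}$$

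**Lemma 4.** No persistent goal $\Box\mid K$ has a ground instance with $K\theta\subseteq H$.

*Proof.* The set $K$ is nonempty, and $(*)$ would exclude the largest element of $K\theta$ from $H$. ∎

**Lemma 5.** If $P\notin H$, there are a persistent goal $\Box\mid K$, a focus $S$ and a ground $\theta$ with $S\theta=\{P\}$ and $(K\setminus S)\theta\subseteq H$. Moreover, $S$ has a witness in a persistent goal, and $P$ is an instance of this witness.

*Proof.* Take $K$ and $\theta$ from $(*)$. Let $S$ consist of the pairs of $K$ with instance $P$. They have the same label, kind and type, and $\theta$ unifies their right sides.

If $P$ were asleep, all of $K\theta$ would be asleep. All pairs of $K$ would then be flex–flex, and fairness would give the empty clause by Close. So $P$ is awake.

A pair of $K$ with a rigid side has an awake $\theta$-instance that is at most $P$. Its label is therefore at most that of $P$, so $S$ is a focus. Choose the witness in $S$ if possible. Otherwise use the pair that makes $P$ awake. ∎

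Call an unlabelled ground pair *accepted* if it lies in $H$ with every label. An *$H$-counterexample* is a counterexample whose support is included in $H$.

### 6.2 The rewrite system

**Lemma 6.** There is a rewrite system $R$ with the following properties.

(a) No plain clause of the derivation has an $H$-counterexample.

(b) Every rule of $R$ is $l\theta\to r\theta$ for a persistent clause $D\lor l\approx r\mid K$ and a $\theta$ satisfying the side-premise conditions. Moreover, $(D\mid K,\theta)$ is an $H$-counterexample, and $\theta$ maps the green variables of $r$ to irreducible values.

*Proof.* We use recursion over ground visible parts $E$. Let $R_E$ be the set of rules produced by visible parts smaller than $E$. Then $E$ *produces* $l\theta\to r\theta$ if $E=(D\lor l\approx r)\theta$ for a persistent clause $D\lor l\approx r\mid K$ such that:

- $\theta$ satisfies the side-premise conditions, and $K\theta\subseteq H$;
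- the instance is reduced for $R_E$, and $l\theta$ is $R_E$-irreducible;
- $D\theta$ is false in $R_E\cup\{l\theta\to r\theta\}$.

Left sides are produced in strictly increasing order. Hence all these sets, and their union $R$, are rewrite systems.

For (b), later rules have left sides larger than every side in $E$, so $D\theta$ stays false. Neither they nor $l\theta\to r\theta$ are smaller than a literal of $E$, so the instance stays reduced. Finally, any rule applying inside $r\theta$ is smaller than $(l\approx r)\theta$. By reducedness it cannot apply to the value of a green variable of $r$.

For (a), suppose $(X,\theta)$ is a minimal $H$-counterexample among the plain clauses of the derivation. Deleting $X$ would require a smaller one, so $X$ is persistent. Let $E$ be its ground visible part. By Lemma 4, $E$ is nonempty. Choose an eligible literal $L=(s\bowtie t)$ with $s\theta\succeq t\theta$.

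*Case 1: $L$ is negative and $s\theta=t\theta$.* Apply EqRes.

*Case 2: $L$ is positive, and another literal $s'\approx t'$ satisfies $s'\theta=s\theta$ and $t'\theta{\downarrow}=t\theta{\downarrow}$.* Since $L\theta$ is false and maximal, $s\theta\succ t\theta\succeq t'\theta$. Apply EqFact. The new literal is false and smaller than $L\theta$. The green variables of $t$ and $t'$ have irreducible values, by the argument used for $r$ above.

*Case 3: neither case applies.* Then $s\theta\succ t\theta$, and $L\theta$ is strictly maximal if it is positive. We claim that $s\theta$ is reducible by a rule smaller than $L\theta$. If $L$ is negative, this follows from $s\theta{\downarrow}=t\theta{\downarrow}$.

Let $L$ be positive, and suppose $s\theta$ were $R_E$-irreducible. The systems $R$ and $R_E\cup\{s\theta\to t\theta\}$ give the same normal forms to values smaller than $s\theta$. Every other literal of $E$ either has both sides smaller than $s\theta$, or is $s\theta\approx t'\theta$ with $t'\theta\prec t\theta$ and $t'\theta{\downarrow}\ne t\theta{\downarrow}$. All these literals are thus false in the second system. So $E$ produces $s\theta\to t\theta$, contradicting its falsity.

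Hence $s\theta$ is reducible by a rule of $R_E$. This rule is at most $L\theta$, and differs from it because $L\theta$ is false. This proves the claim.

By reducedness, the rule applies at a non-variable green position of $s$. Apply Sup with the side premise given by (b). The literal $L\theta$ is replaced by smaller false literals. By (b), and because the rewritten literal has decreased, the result is reduced and has support in $H$.

In all three cases, (Inst) shows that the conclusion has an $H$-counterexample smaller than $(X,\theta)$. By fairness, the conclusion is derived or the inference is redundant. Either contradicts minimality. ∎

Fix this $R$ from now on.

### 6.3 Evaluation stays within the assumptions

Let $u,u'$ be ground values of the same type, and let $B\mid K_B$ be the translation of $z\approx z'$. Write $u\mathrel\#u'$ if this clause has a ground instance with $z\mapsto u$ and $z'\mapsto u'$ in which all pairs are accepted and $B$ equates two distinct irreducible values.

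The *derivable* ground pairs of base type are defined inductively.

- **(E1)** $\langle v\rangle\doteq v$ is derivable if $v$ is irreducible.
- **(E2)** $f_{\bar c}\,\bar e\doteq f(\bar c;\bar v)$ is derivable if each base-type pair $e_k\leadsto v_k$ is derivable and each functional one is accepted.
- **(E3)** $e\leadsto w{\downarrow}$ is derivable if $e\doteq w$ is.
- **(E4)** $\mathsf{eq}_\tau\,e\,e'\leadsto\mathsf T{\downarrow}$ is derivable if $\mathsf{eq}_\tau\,e\,e'\doteq\mathsf{eq}_\tau(u,u)$ is, for some $u$.
- **(E5)** $\mathsf{eq}_\tau\,e\,e'\leadsto\mathsf F{\downarrow}$ is derivable if $\mathsf{eq}_\tau\,e\,e'\doteq\mathsf{eq}_\tau(u,u')$ is, for some $u\mathrel\#u'$.

The right side of a derivable loose pair is irreducible. In a derivable pair $e\doteq w$, both sides have the same head, and the base-type arguments of $w$ are irreducible.

The *size* of an expression is that of its normal form, with each atom counting one.

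**Lemma 7.** Suppose $e\doteq w$ is derivable, and every derivable pair with left side smaller than $e$ is accepted. Then there are no clause $C\lor U\mid K$ of the derivation and ground $\theta$ such that $(C\mid K,\theta)$ is an $H$-counterexample and every literal of $U\theta$ is $e\not\doteq w$.

*Proof.* Otherwise choose such a clause and $\theta$, minimizing first $|U|$ and then the total size of the values $x\theta$ of the clause's variables. By Lemma 6(a), $U$ is nonempty. The clause is therefore never deleted, and all its conclusions are derived. Let $e'\not\doteq p$ be its chosen literal.

Suppose $e'=y\,\bar e$. Then $y\theta$ is a code. If it starts with $\mathsf P_i$, apply Project. If it starts with $\mathsf I_f$, then $f$ is the head of $e$, hence of $w$, hence of the rigid value $p$. In that case apply Imitate. Map the fresh variables to the immediate subvalues of $y\theta$. The ground clause is unchanged, and the total size decreases.

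Suppose $e'=\langle q\rangle$. Then (E1) gives $q\theta=w=p\theta$, so Bind removes the literal.

Suppose $e'=f_{\bar c'}\,\bar e$. Then (E2) gives $p=f(\bar c;\bar p)$ with $\bar c\theta=\bar c'\theta$, so Decompose removes the literal. The instances of the new functional pairs are accepted by (E2). Those of the new base-type pairs are derivable and have smaller left sides, so they are accepted too.

By (Inst), each case contradicts minimality. ∎

**Lemma 8.** Every derivable pair is accepted.

*Proof.* We use induction on the size of the left side $e$, treating strict pairs before loose ones. Suppose a labelled version $P$ of a derivable pair is not in $H$. Take the goal, the focus $S$, the witness and $\theta$ from Lemma 5. We use the notation of Section 4.5 and extend $\theta$ to fresh variables as needed. All premises below are persistent, so the conclusions are derived.

*Case 1: $P$ is $e\doteq w$.* Both sides of $P$ have the same head $f$. The witness has a rigid side and has $P$ as an instance, so $f$ is offered. Apply Expose and put $q\theta=w$. The conclusion contradicts Lemma 7.

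*Case 2: $P$ is $e\leadsto v$, obtained from $e\doteq w$ by (E3), and the head of $w$ is offered.* Apply Expose and put $q\theta=w$. The visible literal becomes $w\not\approx v$, which is false. Its green variables have irreducible values, because $v$ and the base-type arguments of $w$ are irreducible. This again contradicts Lemma 7.

*Case 3: $P$ is obtained as in Case 2, but no witness in a persistent goal offers the head of $w$.* The left side of our witness cannot be rigid, since $e$ and $w$ have the same head. So its right side is rigid and offers the head of $v$. Hence $w\ne v$, and $w$ is reducible. Its base-type arguments are irreducible, so $w$ is the left side of a rule of $R$.

Since $w$ is reducible, $e$ is not a quote. No $e_j$ is rigid, since it would offer the head of $w$. So every $e_j$ is an applied variable. Apply Root with the premise $D\lor l\approx r\mid K_1$ that Lemma 6(b) gives for this rule, so that $l\theta=w$.

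Under $\theta$, the visible part $D\lor r\not\approx p$ is false and reduced, by Lemma 6(b) and because $r\theta{\downarrow}=v=p\theta$. The new pairs become $e\doteq w$, which is accepted by induction. The conclusion thus has an $H$-counterexample, contradicting Lemma 6(a).

*Case 4: $P$ is obtained by (E4) or (E5).* Apply True with $z\theta=u$, or False with the instance that establishes $u\mathrel\#u'$, respectively. The visible part is false, its green variables have irreducible values, and its support lies in $H$. Every unification literal becomes the negation of the strict premise of (E4) or (E5). This contradicts Lemma 7. ∎

### 6.4 The Henkin model

An expression may have several derivable values. We therefore define the domains $D_\tau$ together with a relation $e\triangleright a$ ("$e$ realizes $a$") between ground expressions and domain elements. The definition is by induction on types.

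- At a base type, $e$ *tracks* $v$ if $e\leadsto v$ is derivable.
- At type $\sigma\to\tau$, $e$ *tracks* a function $a:D_\sigma\to D_\tau$ if $e'\triangleright b$ always implies $e\,e'\triangleright a(b)$.
- At every type, the domain consists of the objects tracked by some quote-free ground expression. We put $e\triangleright a$ if $a$ is in the domain and $e$ tracks $a$.

Give each domain element $a$ a *name* $\ulcorner a\urcorner$, which is a ground value. At base types let $\ulcorner a\urcorner=a$. At functional types choose a ground code $u$ with $\hat u\triangleright a$. In both cases $\widehat{\ulcorner a\urcorner}\triangleright a$; at base types this follows from (E1) and (E3).

For a ground atom $f_{\bar c}$ of type $\tau_1\to\dots\to\tau_n\to\iota$ with $f$ nonlogical, define a curried function on $D_{\tau_1},\dots,D_{\tau_n}$ by

$$\Phi(f_{\bar c})(a_1)\cdots(a_n)=f(\bar c;\ulcorner a_1\urcorner,\dots,\ulcorner a_n\urcorner){\downarrow}.$$

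Let $\Phi(\mathsf{eq}_\tau)(a)(b)$ be $\mathsf T{\downarrow}$ if $a=b$, and $\mathsf F{\downarrow}$ otherwise.

**Lemma 9.** For every type $\tau$:

(a) Every ground atom $f_{\bar c}$ of type $\tau$ realizes $\Phi(f_{\bar c})$.

(b) If $\tau$ is functional, $e\triangleright a$ and $\hat u\triangleright a$, then $e\leadsto u$ is accepted.

*Proof.* We use induction on $\tau=\tau_1\to\dots\to\tau_n\to\iota$.

(a) Let $e_k\triangleright a_k$ for all $k$. The pair $e_k\leadsto\ulcorner a_k\urcorner$ is derivable if $\tau_k$ is a base type. Otherwise it is accepted, by (b) for $\tau_k$. So (E2) derives

$$f_{\bar c}\,\bar e\doteq f(\bar c;\ulcorner a_1\urcorner,\dots,\ulcorner a_n\urcorner).$$

We claim that $f_{\bar c}\,\bar e$ tracks $\Phi(f_{\bar c})(\bar a)$. For nonlogical $f$ this is (E3). For logical $f$ with $a_1=a_2$ it is (E4).

For logical $f$ with $a_1\ne a_2$, it follows from (E5) once we show $\ulcorner a_1\urcorner\mathrel\#\ulcorner a_2\urcorner$. At base types this is immediate. At functional types choose arguments $\bar b$ on which $a_1$ and $a_2$ give distinct base-type results. In the translation of $z\approx z'$, map the argument variables to the names of $\bar b$, and the two sides of $B$ to these results. Its two pairs are then derivable, hence accepted by Lemma 8.

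Downward induction on $k$ now gives $f_{\bar c}\,e_1\cdots e_k\triangleright\Phi(f_{\bar c})(a_1)\cdots(a_k)$. At each step, membership in the domain follows by choosing $e_1,\dots,e_k$ quote-free. The case $k=0$ is (a).

(b) Suppose a labelled version of $e\leadsto u$ is not in $H$. Apply Ext to the focus from Lemma 5. By (a) for the types $\tau_k$, each list of ground atoms $\bar d_j\theta$ realizes some list $\bar b_j$. Then both $e\,(\bar d_j\theta)$ and $\hat u\,(\bar d_j\theta)$ realize $a(\bar b_j)$.

Put $z_j\theta=a(\bar b_j)$. All new pairs become derivable, hence accepted by Lemma 8. The conclusion is a goal with an $H$-counterexample, contradicting Lemma 6(a). ∎

By (a), all domains are nonempty. Interpret each constant $f$ by $\Phi(f)$.

**Lemma 10.** Every term $t$ has a value $[\![t]\!]_\xi$ under every valuation $\xi$. If $\gamma$ maps each free variable $x$ of $t$ to an expression realizing $\xi(x)$, then $t\gamma\triangleright[\![t]\!]_\xi$.

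*Proof.* We use induction on $t$. Variables and applications are immediate, and constants are covered by Lemma 9(a).

For $t=\lambda x.\,s$, the induction hypothesis shows that the function $a\mapsto[\![s]\!]_{\xi[x\mapsto a]}$ is defined and is tracked by $t\gamma$, for every suitable $\gamma$. Some suitable $\gamma$ is quote-free, so the function lies in the domain. ∎

We thus have a Henkin model, and it interprets the logical constants correctly. It remains to show that it satisfies the input.

Suppose a valuation $\xi$ falsifies an input clause with translation $C\mid K$. Extend $\xi$ to the variables introduced by the three translation steps.

1. For a false functional equation, choose arguments on which its sides differ.
2. For a false functional disequation, give $z$ the common value of its sides.
3. Give a variable that replaces a term the value of that term.

Put $x\theta=\ulcorner\xi(x)\urcorner$ for all variables $x$.

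Each pair of $K$ has the form $t^*\leadsto z$ with $\xi(z)=[\![t]\!]_\xi$. By Lemma 10, $t^*\theta\triangleright\xi(z)$. The instance of the pair is therefore accepted, by Lemma 8 at base types and by Lemma 9(b) at functional types. So $K\theta\subseteq H$.

For each term $t$ processed in step 3, we have $\lfloor t\rfloor\theta=\ulcorner[\![t]\!]_\xi\urcorner$ at functional types. At base types, induction on $t$ and the definition of $\Phi$ give $\lfloor t\rfloor\theta{\downarrow}=[\![t]\!]_\xi$. Hence $C\theta$ is false in $R$.

All base-type variables have irreducible values under $\theta$, so the instance is reduced. It is therefore an $H$-counterexample of a clause in $N_0$, contradicting Lemma 6(a).

The model satisfies every input clause. Together with Section 5, this proves Theorem 2. ∎
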